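# Guaspari's problem by the least number principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Answering a question of Guaspari, Quinsey proved that for $k\ge2$ the $\Pi_k$ sentences that are $\Sigma_k$-conservative over PA form a complete $\Pi^0_2$ set. We derive this from one lemma, whose proof is one application of the least number principle. The reduction just restricts the two quantifiers of a $\Pi_2$ sentence to two fixed definable sets. It uses no fulfilment, no models, no fixed-point lemma and no recursion theorem. A variant of the lemma gives the same proof over Quinsey's weak base theories.

## 1. The theorem and its earlier proofs

A sentence $\varphi$ is *$\Lambda$-conservative over $T$* if every sentence in $\Lambda$ that is provable in $T+\varphi$ is provable in $T$. For fixed $T$, put
$$(\Lambda_1,\Lambda_2)=\{\varphi\in\Lambda_1:\ \varphi\text{ is }\Lambda_2\text{-conservative over }T\}.$$
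*Complete* will mean many-one complete among $\Pi^0_2$ sets. When $T,\Lambda_1,\Lambda_2$ are r.e., the set above is $\Pi^0_2$ by its definition, so only hardness needs proof.

**Theorem 1 (Quinsey).** *Let $T$ be a consistent r.e. extension of PA and let $k\ge2$. Then $(\Pi_k,\Sigma_k)$ is complete.*

For $T=\mathrm{PA}$ this is the result displayed as $(*)$ in the abstract of Quinsey's thesis [Q]. It solves a problem of Guaspari [G], and we take it as the main theorem of the thesis. Its most general form is [Q, Corollary 2.8(b)], which we reprove in full as Theorem 3. The other topics of the thesis are not treated here.

**Earlier proofs.** Solovay and Hájek settled the dual case $(\Sigma_k,\Pi_k)$ for reflexive theories [H1].

Quinsey gave two proofs of Theorem 1. Both formalize Kripke's notion of fulfilment inside $T$, and then extract a $\Sigma_{k-1}$-elementary submodel from a fulfilling sequence of nonstandard length. The first proof needs the Foundation schema. The second uses the fixed-point lemma instead.

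The simplest earlier proof I know is the syntactic one, by the methods of Lindström and Hájek ([L1], [L2, Chapter 5], [H2]). Given a $\Pi_2$ sentence $\forall x\exists y\,R(x,y)$, it makes two different self-referential constructions.

1. A Rosser-style fixed point gives a $\Sigma_1$ formula $\psi$ such that $T\vdash\psi(m)$ exactly when $\exists y\,R(m,y)$ is true [EF, S]. This step can be skipped if $T$ is $\Sigma_1$-sound.
2. A Guaspari-style fixed point gives a sentence $\Phi$ saying: "for every $x$, if all $\Sigma_k$ sentences with a $(T+\Phi)$-proof below $x$ are true, then $\psi(x)$."

Fixed points are still the standard tool in recent work on partial conservativity [KOSV, KK].

**What is new.** To my knowledge, the following proofs are new.

- Section 2 replaces both constructions by one lemma, proved by taking a least witness. The resulting sentence is a fixed formula with $R$ inserted once. Beyond elementary facts about PA, the only input is the partial truth definition, which all the proofs above also use.
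- Section 3 proves the lemma using only bounded induction. So the general form of Theorem 1 needs neither Foundation nor fixed points, whereas each of Quinsey's proofs needs one of them.

Section 4 derives the companion clauses of Quinsey's corollary, mostly from the same lemma. For two companion cases at the lowest quantifier level (§4.3) I use the classical fixed points and claim no simplification.

**Credit.** The shape of the reduction comes from [Q], as does Kripke's idea of minimizing a witness. There the witness is a fulfilling sequence, and minimality is used in a submodel. The statement of our lemma is a form of Visser's small-is-very-small principle, which he proves for restricted sequential theories by a Rosser-style argument [V]. Our descent is akin to the refutation of the $\Sigma_k$ truth-teller in [HV].

## 2. Proof of Theorem 1

The letters $m,n$ denote standard numbers and their numerals. We identify formulas with their provably equivalent prenex forms. In PA the class $\Sigma_k$ $(k\ge1)$ is closed under $\wedge$, $\vee$, $\exists$ and bounded quantifiers. It also contains a formula $\mathrm{Sat}_k$ such that
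$$\mathrm{PA}\vdash \mathrm{Sat}_k(\ulcorner\alpha\urcorner,v)\leftrightarrow\alpha(v)$$
for each $\Sigma_k$ formula $\alpha(v)$ [HP, Chapter I]. We write $x\in J$ for $J(x)$.

**Lemma 2.** *For each $k\ge1$ there is a $\Sigma_k$ formula $J_k(x)$ such that:*

*(a) $T\vdash n\in J_k$ for every $n$;*

*(b) if $\theta(x)$ is $\Sigma_k$ and $T\vdash\exists x{\in}J_k\,\theta(x)$, then $T\vdash\exists x{\le}n\,\theta(x)$ for some $n$.*

*Proof.* Let $\alpha_0,\alpha_1,\dots$ be a primitive recursive list of the $\Sigma_k$ formulas $\alpha(v)$ for which $T\vdash\exists v\,\alpha(v)$. Put
$$B(x,w):=\forall i{<}x\ \exists v{<}w\ \mathrm{Sat}_k(\ulcorner\alpha_i\urcorner,v),\qquad J_k(x):=\exists w\,B(x,w).$$
Thus $B(x,w)$ says that the first $x$ formulas on the list have witnesses below $w$.

(a) In $T$, choose witnesses for $\alpha_0,\dots,\alpha_{n-1}$ and take $w$ above them.

(b) The formula
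$$\alpha(w):=\exists x\,(B(x,w)\wedge\theta(x))$$
is $\Sigma_k$, and $T\vdash\exists w\,\alpha(w)$ by hypothesis. So $\alpha$ is on the list, say as $\alpha_n$.

Argue in $T$. Take the least $w$ with $\alpha(w)$, and take $x$ with $B(x,w)\wedge\theta(x)$. If $x>n$, then $B(x,w)$ gives a witness for $\alpha$ below $w$, which is impossible. So $x\le n$. ∎

*Proof of Theorem 1.* The true sentences $A=\forall x\exists y\,R(x,y)$ with $R$ bounded form a complete set. Send $A$ to
$$\boxed{\ \Phi:=\forall x{\in}J_k\ \exists y{\in}J_1\ R(x,y).\ }$$
Let $\psi(x)$ be the $\Sigma_1$ formula $\exists y{\in}J_1\,R(x,y)$. Since $k\ge2$, both $\psi$ and $\Phi$ are $\Pi_k$. For every $m$,
$$T\vdash\psi(m)\iff\exists y\,R(m,y)\text{ is true}.\tag{1}$$
Here $\Leftarrow$ follows from (a). For $\Rightarrow$, (b) gives $T\vdash\exists y{\le}n\,R(m,y)$, and this bounded sentence is true because $T$ is consistent.

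*Suppose $A$ is false*, say at $x=m$. Then $T+\Phi\vdash\psi(m)$ by (a), while $T\nvdash\psi(m)$ by (1). So $\Phi$ is not even $\Sigma_1$-conservative.

*Suppose $A$ is true*, and let $T+\Phi\vdash\sigma$ with $\sigma\in\Sigma_k$. As $J_k$ is provably nonempty,
$$T\vdash\exists x{\in}J_k\,(\psi(x)\to\sigma).$$
The formula in parentheses is $\Sigma_k$. By (b), for some $n$,
$$T\vdash\psi(0)\wedge\dots\wedge\psi(n)\to\sigma.$$
By (1), $T\vdash\sigma$. So $\Phi$ is $\Sigma_k$-conservative. ∎

This completes the proof of the main theorem. The rest of the paper deals with Quinsey's generalizations.

## 3. Weak theories and other languages

In Quinsey's general setting, $T$ is a consistent r.e. theory of arithmetic, analysis or sets. It has a defined membership relation satisfying Pair and Union. It has natural numbers with $\Delta_1$-induction, and a $\Sigma_1$ satisfaction predicate for $\in$-bounded formulas.

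From now on $\Sigma_k,\Pi_k$ denote the hierarchy over the $\in$-bounded formulas, and $\Sigma^0_k,\Pi^0_k$ denote the arithmetical hierarchy. A sentence is $\Delta^0_k(T)$ if it is $T$-equivalent both to a $\Sigma^0_k$ sentence and to a $\Pi^0_k$ sentence.

Quinsey leaves the routine coding implicit. We make it explicit as follows.

- The numbers satisfy $\mathrm{EA}=I\Delta_0+\exp$, and $\Sigma^0_1\subseteq\Sigma_1$. Bounded arithmetical ($\Delta^0_0$) formulas may use exponentiation.
- A number $w$ codes a finite set of numbers by its binary digits. For an object $b$, the relation $w\subseteq\operatorname{dom}b$ is $\Sigma_1$.
- Infinity, where assumed, serves as in Quinsey's proof to make arithmetical formulas bounded. We use only the consequence $\Sigma^0_1\subseteq\Pi_1$.

The variables $a,b,d$ range over arbitrary objects. All other variables range over numbers.

**Theorem 3 (Quinsey's Corollary 2.8(b)).** *For every such $T$:*

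*(i) $(\Sigma_k,\Pi_k)$ is complete for $k\ge1$.*

*(ii) $(\Pi_k,\Sigma_k)$ is complete for $k\ge2$. So are $(\Pi_2,\Sigma_1)$ and $(\Sigma_2,\Sigma_1)$, and so is $(\Pi_1,\Sigma_1)$ if $T$ proves Infinity.*

*(iii) $(\Delta^0_2(T),\Sigma^0_1)$ is complete if $T$ is not $\Sigma^0_2$-sound, and is $\Delta^0_2$ otherwise.*

*(iv) $(\Pi^0_1,\Sigma^0_1)$ and $(\Pi^0_1,\Delta^0_1(T))$ are complete if $T$ is not $\Sigma^0_1$-sound, and are $\Pi^0_1$-complete otherwise.*

The least number principle for $\Sigma_k$ formulas is no longer available. Instead we fix a finite set of true $\Sigma_k$ statements and minimize among its subsets. This needs only bounded induction.

**Lemma 4.** *Let $\Gamma$ be $\Sigma^0_1$, or $\Sigma_k$ with $k\ge1$. There is a formula $J_\Gamma(x)$ in $\Gamma$ such that:*

*(a) $T\vdash n\in J_\Gamma$ for every $n$;*

*(b) if $\theta(x)\in\Gamma$ and $T\vdash\exists x{\in}J_\Gamma\,\theta(x)$, then $T\vdash\exists x{\le}n\,\theta(x)$ for some $n$.*

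*Proof.* For $\Gamma=\Sigma_k$, the usual partial truth definition gives a $\Pi_{k-1}$ formula $P$ such that
$$T\vdash\theta(x)\leftrightarrow\exists a\,P(\langle\ulcorner\theta\urcorner,x\rangle,a)$$
for each $\theta(x)\in\Gamma$. Call a finite set $w$ *good* if
$$\exists b\,\big(w\subseteq\operatorname{dom}b\ \wedge\ \forall(u,a){\in}b\ P(u,a)\big).$$
For $\Gamma=\Sigma^0_1$, take $P$ to be $\Delta^0_0$ with numerical witnesses [HP, §V.5], and call $w$ good if $\exists y\,\forall u{\in}w\,\exists z{<}y\,P(u,z)$.

In both cases goodness is a $\Gamma$ property. Provably in $T$:

- subsets of good sets are good;
- the union of two good sets is good;
- $\{\langle\ulcorner\theta\urcorner,x\rangle\}$ is good if and only if $\theta(x)$.

In particular, a good set has good proper supersets with arbitrarily large codes: add $\langle\ulcorner x=x\urcorner,y\rangle$ for a large $y$.

List effectively the $\Delta^0_0$ formulas $\delta_0(w),\delta_1(w),\dots$ that $T$ proves to have a good witness. The $\Sigma^0_1$ truth definition gives a $\Delta^0_0$ formula $S$ with $T\vdash\delta_n(v)\leftrightarrow\exists z\,S(n,v,z)$ for each $n$. Put
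$$B(x,w):=\forall i{<}x\ \exists v{\subsetneq}w\ \exists z{<}w\ S(i,v,z),\qquad J_\Gamma(x):=\exists w\,(w\text{ is good}\wedge B(x,w)).$$
The formula $B$ is $\Delta^0_0$, and it persists when $w$ is replaced by a superset.

(a) In $T$, take the union of good witnesses for $\delta_0,\dots,\delta_{n-1}$. Pass to a good proper superset whose code exceeds the corresponding numbers $z$.

(b) Put
$$\delta(w):=\exists x{<}w\,\big(B(x,w)\wedge\langle\ulcorner\theta\urcorner,x\rangle\in w\big).$$
Then $T$ proves that $\delta$ has a good witness: take $x\in J_\Gamma$ with $\theta(x)$, and add $\langle\ulcorner\theta\urcorner,x\rangle$ to a set witnessing $x\in J_\Gamma$. So $\delta$ is some $\delta_n$.

Argue in $T$. Fix a good witness $w_0$ for $\delta$. By bounded induction, take the least $w\subseteq w_0$ with $\delta(w)$, and take $x$ as in $\delta(w)$. Since $w$ is good, $\theta(x)$ holds. If $x>n$, then $B(x,w)$ gives $v\subsetneq w$ with $\delta(v)$, which is impossible. So $x\le n$. ∎

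The proof of Theorem 1 now applies word for word to
$$\psi(x):=\exists y{\in}J_{\Sigma^0_1}\,R(x,y),\qquad \Phi:=\forall x{\in}J_{\Sigma_k}\,\psi(x).$$
It requires only that $\psi$ be $\Pi_k$. This holds for $k\ge2$, and for $k=1$ under Infinity. If $A$ is true, $\Phi$ is $\Sigma_k$-conservative. If $A$ is false, $\Phi$ is not $\Sigma^0_1$-conservative.

This proves the general form of Theorem 1, and all of (ii) except $(\Sigma_2,\Sigma_1)$. Equivalence (1) also recovers the conclusion of [Q, Theorem 1.12]: every r.e. set is weakly represented in $T$ by a $\Sigma^0_1$ formula that is longer than its given definition by only a constant.

## 4. The companion clauses

The proof of Lemma 4 is effective in an index for the theory. It also applies to any r.e. extension $U$ of $T$ with finitely many new constants, which may occur in the formulas of $\Gamma$. For $\Gamma=\Sigma^0_1$ they must be number constants. The constants are simply parameters of $P$, and hence of $J_\Gamma$.

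If $c$ is a number constant and $\sigma\in\Gamma$, then (b), applied to $x=c\vee\sigma$, gives
$$U\vdash c\in J_\Gamma\vee\sigma\quad\Longrightarrow\quad U\vdash c\le n\vee\sigma\ \text{ for some }n.\tag{2}$$

We continue to reduce the truth of $A=\forall x\exists y\,R(x,y)$. Replace $R(x,y)$ by
$$y>x\wedge\forall u{\le}x\,\exists v{\le}y\,R(u,v).$$
This does not change the truth value of $A$. It makes $R(x,y)$ and $\psi(x)$ provably downward closed in $x$.

### 4.1. The sets $(\Sigma_{k+1},\Pi_{k+1})$ for $k\ge1$, and $(\Sigma_2,\Sigma_1)$

Let $U$ be $T$ with new constants $c,d$ and the single new axiom that $c$ is a number. Let $J(x;c,d)$ be the formula of Lemma 4 for $U$ and $\Sigma_k$. Send $A$ to the $\Sigma_{k+1}$ sentence
$$\Psi:=\exists c\,\exists d\,\big(\neg J(c;c,d)\wedge\psi(c)\big).$$

By (a), for each $m$, $T$ proves that any such $c$ exceeds $m$. So $T+\Psi$ proves every $\psi(m)$. If $A$ is false, then by (1) $\Psi$ is not $\Sigma^0_1$-conservative.

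Suppose $A$ is true and $T+\Psi\vdash\pi$ with $\pi\in\Pi_{k+1}$. Write $\psi(c)\to\pi$ as $\forall d\,\eta(c,d)$ with $\eta\in\Sigma_k$. Then $U\vdash J(c;c,d)\vee\eta(c,d)$. By (2), $U\vdash c\le n\vee\eta(c,d)$ for some $n$. Substitute $n+1$ for $c$ and generalize on $d$. This gives $T\vdash\psi(n+1)\to\pi$, so $T\vdash\pi$ by (1).

### 4.2. Hardness in (iii) when $T$ is $\Sigma^0_1$-sound

As $T$ is not $\Sigma^0_2$-sound, it refutes some true $\Pi^0_2$ sentence. By conjoining that sentence with $A$ before normalizing $R$, we may assume $T\vdash\neg A$.

Let $f(x)$ be the least $y$ with $R(x,y)$, if there is one. This partial function has a $\Delta^0_0$ graph and satisfies $f(x)>x$. Let $\chi(j)$ be the $\Sigma^0_1$ formula "the iterate $f^j(0)$ is defined". It is provably downward closed, and $A$ is true exactly when every $\chi(n)$ is true.

The theory $T$ proves that there is a largest $j$ with $\chi(j)$. Indeed, $\neg A$ gives $t>0$ with $\operatorname{dom}f\subseteq[0,t)$. The condition "$f^j(0)$ is defined and less than $t$" is $\Delta^0_0$ and implies $j<t$. So it has a largest solution $j_0$. Then $\chi(j_0+2)$ fails, and the required $j$ is $j_0$ or $j_0+1$.

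Let $U$ be the definitional extension $T+\chi(c)\wedge\neg\chi(c+1)$. Let $J$ be the formula of Lemma 4 for $U$ and $\Sigma^0_1$. Send $A$ to the sentence $\Theta$ obtained from $c\notin J$ by eliminating $c$. Either quantifier can be used to eliminate $c$, so $\Theta$ is $\Delta^0_2(T)$.

If $A$ is true, then $U\vdash c>n$ for every $n$, so $\Theta$ is $\Sigma^0_1$-conservative by (2). On the other hand, (a) shows that $T+\Theta$ proves every $\chi(n)$. If $A$ is false, one of these sentences is false, and $T$ does not prove it.

### 4.3. The set $(\Sigma_1,\Pi_1)$, and hardness when $T$ is not $\Sigma^0_1$-sound

Only this subsection uses the fixed-point lemma. The constructions follow Shepherdson [S] and Guaspari [G]. We use a $\Delta^0_0$ proof predicate for $T$.

If $T$ is not $\Sigma^0_1$-sound, fix a false theorem $\exists z\,\nu(z)$ with $\nu\in\Delta^0_0$. Otherwise let $\nu(z)$ be $z\ne z$. Choose a $\Pi^0_1$ formula $\rho$ such that
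$$T\vdash\rho(x)\leftrightarrow\forall z\,\big(q(x,z)\to\exists y{\le}z\,R(x,y)\big),$$
where $q(x,z)$ says "$\nu(z)$, or $z$ is a $T$-proof of $\rho(\bar x)$". Put
$$r(x,y):=R(x,y)\wedge\forall z{<}y\,\neg q(x,z).$$
Then $T\vdash\exists y\,r(x,y)\to\rho(x)$. In the unsound case $T$ also proves the converse, by taking the least $z$ with $q(x,z)$. In that case each $\rho(m)$ is $\Delta^0_1(T)$.

We claim that
$$T\vdash\rho(m)\iff\exists y\,r(m,y)\text{ is true}\iff\exists y\,R(m,y)\text{ is true}.\tag{3}$$
If $\rho(m)$ has a least proof $z$, then $\exists y{\le}z\,R(m,y)$ is provable and hence true, so all three conditions hold. If $\rho(m)$ has no proof, the second condition fails, since it implies the first. The third fails too, because $r(m,y)$ and $R(m,y)$ then agree on standard $y$.

*Unsound $T$.* Send $A$ to the $\Pi^0_1$ sentence $\forall x{\in}J_{\Sigma^0_1}\,\rho(x)$. Repeat the proof of Theorem 1 with (3) in place of (1). If $A$ is true, the sentence is $\Sigma^0_1$-conservative. Otherwise it has an unprovable $\Delta^0_1(T)$ consequence $\rho(m)$. This gives hardness in (iv), and in the remaining case of (iii).

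*The set $(\Sigma_1,\Pi_1)$, for any $T$.* Send $A$ to a $\Sigma_1$ fixed point $\Psi$ saying:

> there are $p,w$ such that $\forall x{\le}p\,\exists y{\le}w\,r(x,y)$, and $p$ is a $T$-proof of $\Psi\to\pi$ for some false $\Pi_1$ sentence $\pi$.

Falsity is expressed by the $\Sigma_1$ truth definition. The theory $T+\Psi$ refutes each standard candidate $p$, since it proves the corresponding $\pi$. So it proves every $\exists y\,r(m,y)$, and hence every $\rho(m)$. If $A$ is false, $\Psi$ is not $\Pi_1$-conservative, by (3).

Suppose $A$ is true and $p$ is a $T$-proof of $\Psi\to\pi$, with $\pi\in\Pi_1$. By (3) a suitable standard $w$ exists. So $T+\neg\pi\vdash\Psi$, and therefore $T\vdash\pi$.

### 4.4. The sound cases of (iii) and (iv)

Let $T$ be $\Sigma^0_1$-sound and let $\varphi\in\Pi^0_1$. If $\varphi$ is false, $T+\varphi$ is inconsistent. If $\varphi$ is true and $T\vdash\varphi\to\sigma$ with $\sigma\in\Sigma^0_1$, then $\sigma$ is true and hence provable. So both sets in (iv) equal the set of true $\Pi^0_1$ sentences, which is $\Pi^0_1$-complete.

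Let $T$ be $\Sigma^0_2$-sound, and hence also $\Pi^0_2$-sound. Suppose $\varphi$ is $T$-equivalent to $\varphi_\Sigma\in\Sigma^0_2$ and to $\varphi_\Pi\in\Pi^0_2$. By soundness these two sentences have the same truth value.

If they are true and $T\vdash\varphi_\Pi\to\sigma$ with $\sigma\in\Sigma^0_1$, then $\sigma$ is true and hence provable. If they are false, a false instance of $\varphi_\Pi$ is an unprovable $\Sigma^0_1$ consequence of $\varphi$.

So $\varphi\in(\Delta^0_2(T),\Sigma^0_1)$ exactly when it has such equivalents with $\varphi_\Sigma$ true. This condition is $\Sigma^0_2$. The set is also $\Pi^0_2$, so it is $\Delta^0_2$. This completes the proof of Theorem 3. ∎
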